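\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assertion}[theorem]{Assertion}
\numberwithin{equation}{section}

\title[Saddle spheres, semicircles and hemispheres]{Saddle spheres in $\Sp^3$ are flat along semicircles or hemispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A05, 53C42, 53C45}
\keywords{Saddle surfaces, umbilic points, immersed spheres, order of contact}

\begin{document}

\begin{abstract}
G\'alvez, Mira and Tassi showed that the equators are the only real analytic saddle spheres immersed in $\Sp^3$, and that this fails for smooth spheres. We find what is true without analyticity. Every immersed saddle sphere of class $C^k$, $2\le k\le\infty$, has contact of order $k$ with its tangent equators along four great semicircles, or along two semicircles and a hemisphere, or along two hemispheres, these sets being pairwise disjoint. Each of the three configurations occurs as the whole umbilic set of a $C^\infty$ saddle sphere.
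\end{abstract}

\maketitle

\section{Introduction}

An immersed surface in the unit sphere $\Sp^3\subset\R^4$ is \emph{saddle} if its principal curvatures satisfy $\kappa_1\kappa_2\le0$. G\'alvez, Mira and Tassi \cite{GMT} proved that a real analytic saddle sphere is a totally geodesic equator, which extends Almgren's theorem on minimal spheres \cite{A}. They also gave a simple $C^\infty$ saddle sphere that is not an equator. In this paper we drop the analyticity hypothesis, and determine how much of an equator survives in an arbitrary saddle sphere.

Let $f:\Sigma\to\Sp^3$ be an immersion of class $C^k$, $2\le k\le\infty$, with unit normal $N$. A point $p\in\Sigma$ is \emph{$k$-flat} if all derivatives of order at most $k$ of the function $\langle f,N(p)\rangle$ vanish at $p$. On a saddle surface, the $2$-flat points are just the umbilics. A \emph{semicircle} of $\Sigma$ is a subset that $f$ maps homeomorphically onto a closed geodesic arc of length $\pi$. A \emph{hemisphere} of $\Sigma$ is a subset that $f$ maps homeomorphically onto a closed half of an equator.

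\begin{theorem}\label{th:main}
Let $\Sigma$ be an immersed saddle sphere in $\Sp^3$ of class $C^k$, $2\le k\le\infty$. Then the set of $k$-flat points of $\Sigma$ contains one of the following configurations of pairwise disjoint sets:
\begin{enumerate}
\item[(i)] four semicircles;
\item[(ii)] two semicircles and a hemisphere;
\item[(iii)] two hemispheres.
\end{enumerate}
\end{theorem}

A connected analytic surface with a single $\infty$-flat point is totally geodesic, so the theorem of \cite{GMT} follows. More generally, we have the following immediate consequence.

\begin{corollary}\label{cor}
The $k$-flat points of an immersed $C^k$ saddle sphere form a set of one-dimensional Hausdorff measure at least $4\pi$. A $C^\infty$ saddle sphere whose coordinate functions belong to a quasianalytic class is an equator.
\end{corollary}

Theorem \ref{th:main} is sharp, even for smooth spheres. No alternative can be omitted, no configuration can be enlarged, and the constant $4\pi$ is attained:

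\begin{theorem}\label{th:sharp}
For each of {\rm (i), (ii), (iii)} there is an immersed $C^\infty$ saddle sphere in $\Sp^3$ whose umbilic set is exactly a configuration of that type, and which has $\kappa_1\kappa_2<0$ everywhere else.
\end{theorem}

The argument in \cite{GMT} continues the principal directions analytically across the umbilic set. For a $C^2$ surface that set has no evident structure, and we proceed differently. We fix a generic great circle $\ell$, and study the circle-valued function $\theta$ that records where the tangent equator meets $\ell$. If $\theta$ were a Morse function with a saddle point at each point of $\Sigma\cap\ell$, the Euler characteristic would force it to have at least four local extrema. We show that an extremum of $\theta$ inside a disk disjoint from $\ell$ produces a $k$-flat semicircle. We also show that the points of $\Sigma\cap\ell$ behave topologically as saddle points, unless they produce semicircles or hemispheres themselves.

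Section \ref{sec:disc} compares these results with earlier work, and Section \ref{sec:ex} proves Theorem \ref{th:sharp}. Section \ref{sec:conv} deals with the extrema of $\theta$, and Section \ref{sec:poles} with the points of $\Sigma\cap\ell$. The count that gives Theorem \ref{th:main} is made in Section \ref{sec:count}.

\section{Discussion of the results}\label{sec:disc}

Saddle spheres were first studied in the case of entire graphs over an equator, in connection with a uniqueness problem for ovaloids. Alexandrov \cite{Al} proved that the analytic ones are equators. Martinez-Maure \cite{MM} found a $C^2$ saddle graph whose umbilic set consists of four semicircles, so case (i) of Theorem \ref{th:sharp} is due to him in class $C^2$. Panina \cite{P1} constructed $C^\infty$ saddle graphs with open totally geodesic pieces. The analogous problem for Codazzi tensors on higher-dimensional spheres has no non-zero solutions, by recent work of Ge, Lai and Zhu \cite{GLZ}.

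The closest precedent of Theorem \ref{th:main} is the theorem of G\'alvez and Mira \cite{GM} that every entire $C^2$ saddle \emph{graph} is umbilic along four disjoint semicircles. By Theorem \ref{th:sharp}, this statement is false for immersed spheres, because any two semicircles in a closed hemisphere meet.

For graphs, Theorem \ref{th:main} gives back the theorem of \cite{GM}, and raises the order of contact from $2$ to $k$. Indeed, describe the graph by a $1$-homogeneous function $u$ on $\R^3$, and suppose that it contains a hemisphere. We may assume that $u(x_0,x_1,x_2)=0$ for $x_2\le0$. Then $u(x_0,x_1,1)$ is a saddle function that tends to zero at infinity, and it vanishes by the convex hull property. So graphs always satisfy (i).

The pattern of our three alternatives appears in Panina's work \cite{P2} on immersed \emph{piecewise linear} saddle spheres. There, inflection faces and reflex faces play the parts of semicircles and hemispheres.

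Our proofs use none of these theorems, but they borrow some ideas. The function $\theta$ is a global version of the directional derivative studied in \cite{GMT}, whose lack of isolated extrema goes back to Hartman and Nirenberg \cite{HN}. Looking for a semicircle over an exposed point of the Gauss image is an idea of Alexandrov and Pogorelov, carried out for graphs in \cite{GM}. Lemma \ref{lem:conv} is in the spirit of the convexity theorem of Osserman and Schiffer \cite{OS} for plane sections of minimal annuli. The example for case (iii) is a variant of the one in \cite{GMT}.

\section{Smooth saddle spheres with prescribed umbilic set}\label{sec:ex}

We write $[x]=x/|x|$. An invertible linear map of $\R^4$ acts on $\Sp^3$. It preserves semicircles, hemispheres and $k$-flat points, and multiplies second fundamental forms by non-vanishing functions. Let $\ell=\Sp^3\cap\{x_0=x_1=0\}$. Throughout the paper we write the points of $\Sp^3\setminus\ell$ as
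\begin{equation}\label{coord}
[\cos t,\sin t,y,z],\qquad t\in\R/2\pi\mathbb Z,\quad (y,z)\in\R^2.
\end{equation}

\subsection{Caps}
A regular curve $\gamma(s)=(y(s),z(s))$ generates a rotational surface through \eqref{coord}. Its second fundamental form is a non-zero multiple of $\det(\gamma',\gamma'')\,ds^2-\det(\gamma,\gamma')\,dt^2$. So $\kappa_1\kappa_2<0$ wherever
\begin{equation}\label{rot}
\det(\gamma,\gamma')>0,\qquad\det(\gamma',\gamma'')>0.
\end{equation}
A \emph{cap} is a compact $C^\infty$ saddle disk that is generated near its boundary by an arc satisfying \eqref{rot}, oriented towards the boundary.

Up to linear maps, any two caps can be joined by an annulus with $\kappa_1\kappa_2<0$. Indeed, for $\gamma=(\cos s,\sin s)/q(s)$ with $q>0$, condition \eqref{rot} reads $q''+q>0$. Such a function can be continued until it is constant: bring $q'$ to zero, with $q''$ large if $q'<0$ and with $q''=-q/2$ if $q'>0$, and smooth the result. A dilation of $(y,z)$ makes the constant equal to $1$. After reflecting and rotating one of the two curves, they fit together along the unit circle.

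Let $\mu\in C^\infty(\R)$ vanish for $s\le0$ and satisfy $\mu''=e^{-1/s}$ for $s>0$. The curve $(s,\mu(s))$, $-\infty\le s\le1$, generates a cap that contains a hemisphere and has $\kappa_1\kappa_2<0$ outside it. To prove Theorem \ref{th:sharp}, it remains to find a cap with two disjoint umbilic semicircles and $\kappa_1\kappa_2<0$ outside them.

\subsection{Shrinking a face to a semicircle}
We identify a function $u$ on a domain of $\Sp^2$ with its $1$-homogeneous extension. The Hessian of this extension restricts to $\cH u=\nabla^2u+u\langle\,,\rangle$. The second fundamental form of the graph $x\mapsto[x,u(x)]$ is a non-zero multiple of $\cH u$.

A \emph{face} of $u$ is a set $K$ on which $u$ is linear, with the following two properties.
\begin{enumerate}
\item[(F1)] In suitable linear coordinates, $K=\{[\cos t,\sin t,y]:|t|\le T,\ -c_-(t)\le y\le c_+(t)\}$ with $\pi/2<T<\pi$. Both functions $c_\pm$ are smooth, satisfy $c_\pm''+c_\pm>0$, are positive on $(-T,T)$, and have simple zeros at its ends.
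\item[(F2)] Near each point of $\partial K$ there are continuous, independent vector fields $X,Y$, with $X$ tangent to the upper side and $Y$ to the lower side, such that outside $K$
\begin{equation}\label{signs}
\cH u(X,X)>0>\cH u(Y,Y).
\end{equation}
\end{enumerate}

\begin{lemma}\label{lem:shrink}
Let $K$ be a face of a $C^\infty$ function $u$. Then $u$ can be changed smoothly in any small neighborhood of $K$, so that $\cH u=0$ on a semicircle and $\det\cH u<0$ on the rest of the neighborhood.
\end{lemma}

\begin{proof}
Take $T'\in(\pi/2,T)$, and $a>0$ so small that $c=a(\cos t-\cos T')$ is less than $c_\pm$ on $[-T,T]$. Note that $c''+c>0$. Put $\psi_\pm=(\pm y-c)/(c_\pm-c)$. Then $K$ is given by $\psi_\pm\le1$, and its interior contains $K'=\{|y|\le c(t)\}$, which is given by $\psi_\pm\le0$. We first turn $K'$ into a face.

The level curve $\psi_\pm=s\in[0,1]$ is $\pm y=(1-s)c+sc_\pm$. It bends towards the side where $\psi_\pm$ increases, so $\nabla^2\psi_\pm<0$ on $\ker d\psi_\pm$ along it. Moreover, two level curves $\psi_\pm=s_\pm\in[0,1]$ are transverse in $K$. Otherwise $q=\sum_\pm((1-s_\pm)c+s_\pm c_\pm)$ has a double zero, say at $t_0\in[0,T]$. Since $q''+q>0$, we have $q>0$ on $(t_0,T]$. As $q(T)\le0$, this forces $t_0=T$ and $s_\pm=1$, against (F1).

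Let $G(s)=e^{-A/s}$ for $s>0$ and $G(s)=0$ for $s\le0$. We have
\[
\cH(G\circ\psi_\pm)=G''d\psi_\pm^2+G'\nabla^2\psi_\pm+G\langle\,,\rangle,
\]
and $G/G'$, $G'/G''$ tend to zero uniformly on $(0,1]$ as $A\to\infty$. So, for large $A$, on $K\cap\{\psi_\pm>0\}$ this form is negative on $\ker d\psi_\pm$ and equals $G''(d\psi_\pm^2+o(1))$. By transversality, $u_1=G\circ\psi_--G\circ\psi_+$ has $\det\cH u_1<0$ on $K\setminus K'$, and $K'$ is a face of $u_1$. Near the corners of $K'$ one takes $X\in\ker d\psi_+$ and $Y\in\ker d\psi_-$.

Cover $\partial K$ by finitely many compact arcs that carry the fields $X,Y$ of $u$. We claim that $u_1$ satisfies \eqref{signs} on these arcs for large $A$. On the upper side, $\cH u_1(X,X)>0$ by the above. The ratio $G''(\psi_-)/G''(1)$ is bounded and tends to zero away from the corners, while $d\psi_-(Y)=0$ at the corners. Hence $\cH u_1(Y,Y)/G''(1)\to-d\psi_+(Y)^2<0$ uniformly. The lower side is analogous.

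Let $\zeta$ be a cutoff function, equal to $1$ near $K$ and supported so close to $K$ that these inequalities persist. For small $\delta>0$, the function $u+\delta\zeta u_1$ has the face $K'$, and $\det\cH<0$ on the rest of a neighborhood of the support of $\zeta$.

Now iterate, with $T'\downarrow\pi/2$ and $a\downarrow0$. Choose the $n$-th correction with $C^n$ norm less than $2^{-n}$, and with supports shrinking to the semicircle $\{y=0,\ |t|\le\pi/2\}$. The limit is smooth and has $\cH=0$ on that semicircle. Near any other point the sequence is eventually constant, and $\det\cH<0$ there.
\end{proof}

\subsection{A cap with two semicircles}
For $a\in\Sp^2$ and $0<r<\pi/2$, let $e_{a,r}=\sin d\cdot\mu(\cot d-\cot r)$, where $d$ is the distance to $a$. Its graph is rotational, with profile $(s,\mu(s-\cot r))$. On $\{0<d<r\}$, the form $\cH e_{a,r}$ is diagonal in polar coordinates, positive in the radial direction and negative along the circles. Since $\mu'(s)\le s\mu''(s)$, away from $a$ it is positive on a cone of fixed aperture around the radial direction.

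Let $C=\Sp^2\cap\{x_2=0\}$ and $o\in C$. We work on the disk $\Omega=\{d(\cdot,o)\ge\pi/8\}$. Let $a_\pm\in C$ be the points at a small distance $\beta$ from $o$. Let $e_\pm=e_{a_\pm,r}$, and let $D_\pm$ be the open disks of radius $r$ about $a_\pm$.

Parametrize $C\setminus D_+$ by arc length $t\in[0,L]$, $L=2\pi-2r$, starting at the end that is not in $D_-$. With $\beta$ fixed, take $r$ so close to $\pi/2$ that the arc $C_0=C\setminus(D_+\cup D_-)$ is shorter than $\pi$, and that $e_-(t)/|\sin t|$ has negative derivative on $(\pi,L]$. This is possible because $e_-(\pi)$ has a positive limit as $r\to\pi/2$. Then
\begin{equation}\label{chord}
e_-(t)-e_-(L)\frac{\sin t}{\sin L}>0\ \text{ on }(0,L),\ \text{ with simple zeros at $0$ and $L$.}
\end{equation}

Since $C_0$ lies in an open hemisphere, there is a smooth $b_1>0$ with $\cH b_1$ negative definite along $C_0$. Let $\varphi$ be smooth, with $\varphi=0$ on $(-\infty,-1]$, $\varphi(s)-\varphi(-s)=s$, and $\varphi''$ positive and non-decreasing on $(-1,0]$. The even function $\omega=\varphi-s\varphi'$ is positive on $(-1,1)$ and zero elsewhere. For $s\le0$ we have $\omega\le\varphi'\le\min\{\varphi'',1/2\}$. For $0<\delta\ll\ep\ll1$ put
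\[
U_\pm=\pm x_2+\ep e_\pm,\qquad b=\delta b_1,\qquad s=(U_+-U_-)/b,\qquad u=U_+-b\,\varphi(s).
\]
Thus $u$ is a regularized minimum, equal to $U_\pm$ where $\pm s\le-1$. With $\nu=b\,ds$,
\[
\cH u=\ep(1-\varphi')\cH e_++\ep\varphi'\,\cH e_--\frac{\varphi''}{b}\nu^2-\omega\,\cH b.
\]

The band $|s|\le2$ is close to $C$, and on it $\nu$ is close to $2\,dx_2$. Let $X$ be a unit field spanning $\ker\nu$. On the band we have $\cH e_\pm(X,X)\ge0$, strictly in $D_\pm$, and
\begin{equation}\label{band}
(\ep\cH e_++\ep\cH e_--\cH b)(X,X)>0.
\end{equation}
This holds near $C_0$ by the choice of $b_1$, and elsewhere because $\delta\ll\ep$. Hence $\cH u(X,X)>0$ on the band, outside the sets $K_\pm=\{\pm s\le-1\}\setminus D_\pm$ on which $u$ is linear.

Let $Y_\pm$ be a unit field on the band, transverse to $C$ and tangent to the circles about $a_\pm$ near $\overline{D_\pm}$. Where $\pm s\le0$, the term containing $\varphi''/b$ absorbs the terms containing $e_\mp$ and $\omega$. So there $\cH u(Y_\pm,Y_\pm)<0$ outside $K_\pm$. We conclude that $\det\cH u<0$ on $\Omega\setminus(K_+\cup K_-)$, and that (F2) holds, with $s=\mp1$ as the upper side of $K_\pm$.

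We check (F1) for $K_+$; the case of $K_-$ is symmetric. One side lies on $\partial D_+$ and the other on $2x_2=\ep e_--b$. Both bend strictly away from $K_+$, the second one by \eqref{band}. The second side is a graph $y=\frac\ep2(e_-(t)+o(1))$ in the $C^1$ sense, with ends near $t=0$ and $t=L$. By \eqref{chord}, the long geodesic arc between the two corners runs through the interior of $K_+$, and is transverse to both sides at its ends. Choose linear coordinates in which this arc lies in $y=0$, and in which $y=-\infty$ is a fixed point of $D_+\cap\{x_2<0\}$. The meridians are then transverse to both sides, and (F1) follows.

It remains to make $u$ rotational near $\partial\Omega$. Consider the annulus $\pi/8\le d(\cdot,o)\le\pi/4$. As $\beta$ is small, $\cH u$ is negative there along the circles about $o$, and positive in a nearly radial direction. So $u+\Lambda e_{o,\pi/4}$ has $\det\cH<0$ on the annulus for all $\Lambda>0$. For large $\Lambda$ the same is true of $\zeta u+\Lambda e_{o,\pi/4}$, where $\zeta$ is a cutoff function that vanishes near $\partial\Omega$ and equals $1$ for $d(\cdot,o)\ge\pi/6$. The graph of this function is a cap. Applying Lemma \ref{lem:shrink} to $K_+$ and $K_-$ finishes the proof of Theorem \ref{th:sharp}.

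\section{Saddle graphs and convexity}\label{sec:conv}

From now on $f:\Sigma\to\Sp^3$ is a saddle sphere of class $C^k$, with unit normal $N=(N_0,\dots,N_3)$. We put
\[
P=f^{-1}(\ell),\qquad F=N_3-iN_2,\qquad Z=F^{-1}(0),\qquad\theta=\arg F:\Sigma\setminus Z\to\R/2\pi\mathbb Z.
\]
The set $Z$ consists of the points whose tangent equator contains $\ell$. Outside $P$, these are the critical points of the coordinate $t$. A rotation of the $(x_2,x_3)$-plane adds a constant to $\theta$.

Near a point outside $P$ with $N_3\ne0$, the surface is a graph $z=w(t,y)$. For $|t-t_0|<\pi/2$ we also use the affine chart
\begin{equation}\label{chart}
x=\tan(t-t_0),\qquad v=\frac{y}{\cos(t-t_0)},\qquad h(x,v)=\frac{w(t,y)}{\cos(t-t_0)}.
\end{equation}
In it, $\det D^2h\le0$ and $h_v=w_y=\tan\theta$.

A \emph{sinusoid} is a function $A\cos t+B\sin t$. We call a function $R(t)$ \emph{convex} if $R/\cos(t-t_0)$ is convex in $x$ in these charts; equivalently, if $R$ is continuous and $R''+R\ge0$ as a distribution. A supporting sinusoid at $t_0$ stays below $R$ for $|t-t_0|\le\pi$, since the difference is $\int_{t_0}^t\sin(t-\tau)(R''+R)(d\tau)$. In particular,
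\begin{equation}\label{minor}
\text{a convex function on an open interval of length $\le2\pi$ lies above a sinusoid.}
\end{equation}

\begin{lemma}\label{lem:conv}
Let $h$ be $C^2$ on $Q=J\times[v_0,v_1]$, with $\det D^2h\le0$, and let $g=h_v$. Let $\Psi,\phi\in C^1(Q)$ satisfy $d\Psi=\phi\,dg$ and $d\phi=\rho\,dg$, with $\rho\ge0$. Assume that $\phi$ equals a constant $\phi_i$ on $J\times\{v_i\}$, $i=0,1$. Then the following function of $x\in J$ is convex:
\begin{equation}\label{convf}
\int_{v_0}^{v_1}\Psi(x,v)\,dv+\phi_0h(x,v_0)-\phi_1h(x,v_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta(x)\ge0$ be a test function on the interior of $J$. We have
\[
d(\zeta\phi)\wedge dh_x=(\zeta'\Psi_x-\zeta\rho\det D^2h)\,dx\wedge dv.
\]
Stokes' formula $\int_Qd(\zeta\phi)\wedge dh_x=\int_{\partial Q}\zeta\phi\,dh_x$ holds for $C^1$ functions, by approximation. After integrating by parts in $x$, it says that the integral of \eqref{convf} against $\zeta''$ equals $-\int_Q\zeta\rho\det D^2h\ge0$.
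\end{proof}

In our applications $\Psi$ is locally a smooth convex function of $g$, and $\phi,\rho$ are its first two derivatives. We fix a smooth convex function $\Phi$ with
\[
\Phi(s)=1-2s\ \text{ for }s\le1/4,\qquad\Phi(s)=0\ \text{ for }s\ge3/4.
\]

\begin{theorem}\label{th:disk}
Let $S\subset\Sigma\setminus(P\cup Z)$ be a compact disk on which $\theta$ varies in an interval shorter than $\pi$. If the maximum or the minimum of $\theta$ on $S$ is not attained on $\partial S$, then the interior of $S$ contains a semicircle of $k$-flat points.
\end{theorem}

\begin{proof}
After a rotation and a reflection of the $(x_2,x_3)$-plane, $N_3>0$ on $S$, and the minimum of $g=\tan\theta=-N_2/N_3$ is not attained on $\partial S$. Almost every linear function attains its maximum on a given compact subset of $\R^3$ at only one point. We apply this to the image of $(N_0,N_1,N_2)/N_3$ on $S$. After a small rotation of $(x_0,x_1,x_2)$, which preserves our assumptions, $N$ is constant on the compact set $E\subset\operatorname{int}S$ where $g$ is least. Adding to $x_3$ a linear function of the other coordinates, we arrange that
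\[
w=0\text{ and }dw=0\text{ on }E,\qquad g=w_y>0\text{ on }S\setminus E.
\]
Since $S$ is a disk, $t$ lifts to a real function, and $(t,y)$ are local coordinates on $S$. We assume that $\min_Et=0$.

\smallskip
\emph{Step 1: the zero set of $w$.} A \emph{leaf} is a component of a level set of $t$ in $\operatorname{int}S$. Along a leaf $w$ is non-decreasing in $y$. So its zero set on the leaf, if not empty, is a point or a compact interval in $E$. We call this set a \emph{zero interval}.

Each zero interval has arbitrarily small neighborhoods that are rectangles in a chart \eqref{chart}, with $w<0$ on the bottom and $w>0$ on the top. Every vertical segment of such a rectangle contains exactly one zero interval, and distinct zero intervals have disjoint rectangles. Hence the zero intervals form a Hausdorff $1$-manifold on which $t$ is a local homeomorphism, and $t$ is injective on each component.

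Take the component through a point of $E$ with $t=0$. It consists of intervals $I(t)=\{y^-(t)\le y\le y^+(t)\}$, where $a<t<b$ and $a<0<b$. The set $\mathcal T=\{t:I(t)\subset E\}$ is a compact subset of $[0,b)$.

\smallskip
\emph{Step 2: $\mathcal T$ contains $[0,\pi]$.} Define
\[
m_\ep(t)=\int\Phi(g/\ep)\,dy,
\]
where the integral is over the leaf of $I(t)$. For small $\ep$ the integrand is supported near $E$, where $|w|$ is small. So, for $t$ in a given compact subinterval of $(a,b)$, it is supported inside the rectangles of Step 1, away from their tops and bottoms. By Lemma \ref{lem:conv}, $m_\ep$ is convex on that subinterval. Also, $m_\ep(t)>0$ if $t\in\mathcal T$, while $m_\ep(t)=0$ for small $\ep$ if $t\notin\mathcal T$.

Fix $0<t<\min\{b,\pi\}$ and a small $\delta>0$. For small $\ep$ we have $m_\ep(-\delta)=0$, and convexity gives $m_\ep(t)\sin\delta\ge m_\ep(0)\sin(t+\delta)$. As $\delta$ is arbitrary,
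\begin{equation}\label{ratio}
\lim_{\ep\to0}\frac{m_\ep(t)}{m_\ep(0)}=\infty.
\end{equation}
In particular $t\in\mathcal T$. Since $\mathcal T$ is compact, $b>\pi$ and $[0,\pi]\subset\mathcal T$.

\smallskip
\emph{Step 3: $E$ contains a semicircle.} Consider one of the rectangles, lying over $(0,\pi)$, and write its zero intervals as $v^-(x)\le v\le v^+(x)$. Let $\Psi=\Phi(g/\ep)$ where $h\ge0$, and $\Psi=1-2g/\ep$ where $h\le0$. The two expressions agree near $\{h=0\}$, because $g=0$ on that set. For small $\ep$, Lemma \ref{lem:conv} applies with $\phi_0=-2/\ep$ and $\phi_1=0$. The function \eqref{convf} is
\[
v^--v_0+\int_{v^-}^{v_1}\Phi(g/\ep)\,dv,
\]
and it tends to $v^+-v_0$. Thus $y^+$ is convex on $(0,\pi)$. In the same way, $y^-$ is concave.

Each interval $[\delta,\pi-\delta]$ lies in one affine chart, so on it there is a sinusoid between $y^-$ and $y^+$. These sinusoids are uniformly bounded. A limit of them as $\delta\to0$ defines a semicircle $\sigma\subset E$ over $[0,\pi]$. Subtracting this sinusoid from $y$ is a linear change of coordinates that does not affect $m_\ep$. So we may assume that $\sigma$ lies in $y=0$.

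\smallskip
\emph{Step 4: $\sigma$ is $k$-flat.} Let $2\le j\le k$, and assume that all derivatives of $w$ of order less than $j$ vanish on $\sigma$. This is true for $j=2$. Then those of order $j$ vanish too, except perhaps $\partial_y^jw$. Since $g(0,y)=O(|y|^{j-1})$, we have $m_\ep(0)\ge c\,\ep^{1/(j-1)}$ for some $c>0$.

Suppose that $\partial_y^jw(t,0)\ne0$ for some $t\in(0,\pi)$. Then $g(t,y)\ge c'|y|^{j-1}$ near $y=0$, and this is the only zero of $g$ on the leaf. So $m_\ep(t)=O(\ep^{1/(j-1)})$, which contradicts \eqref{ratio}. Hence $\partial_y^jw=0$ on $\sigma$, and the theorem follows by induction.
\end{proof}

\section{The intersection with a generic great circle}\label{sec:poles}

A \emph{segment} of $\Sigma$ is a curve $\sigma$ such that $f\circ\sigma$ is a unit speed geodesic of $\Sp^3$. It is determined by $f\circ\sigma$ and one of its points. A sequence of segments of bounded length subconverges to a segment, possibly reduced to a point.

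\begin{lemma}\label{lem:generic}
After a rotation of $\Sp^3$, the circle $\ell$ is transverse to $f$, zero is a regular value of $F$, and every $p\in P$ satisfies one of the following conditions.
\begin{enumerate}
\item[(P2)] $dN$ has rank two at $p$.
\item[(P1)] $dN$ has rank one near $p$, and $N$ is not constant on any semicircle starting at $p$.
\item[(P0)] $dN=0$ near $p$, every segment starting at $p$ consists of $k$-flat points with normal $N(p)$, and the set $\{q:\langle N(q),f(p)\rangle=0,\ N(q)\ne\pm N(p)\}$ has zero area.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(p,\ell)$ with $f(p)\in\ell$ form a compact $4$-manifold, and so do the pairs with $N(p)\perp\ell$. Apply Sard's theorem to their $C^1$ projections to the $4$-manifold of great circles. It shows that the first two properties hold on an open dense set of circles. Over that set the first projection is a finite covering, and $(p,\ell)\mapsto p$ is an open map. By Baire's theorem, it suffices to prove that the points satisfying none of the three conditions form a meagre set. The rank of $dN$ is locally constant on an open dense set, so there are two cases.

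\emph{Rank one.} Locally $N=c\circ\tau$, with $\tau$ a $C^1$ submersion and $c$ a regular curve. From $\langle f,N\rangle=\langle f,dN\rangle=0$ we get $f\perp c(\tau),c'(\tau)$. So the level curves of $N$ are segments. The set where (P1) fails is relatively closed. If it has an interior point $p$, it contains points $p_j\to p$ with $N(p_j)\ne N(p)$. Extend their semicircles backwards to segments $\sigma_j:[-2\delta,\pi]\to\Sigma$ with constant normal. We may assume that $\sigma_j\to\sigma$.

Let $\nu$ be a unit vector orthogonal to $f(\sigma)$ and to $N(p)$. Near each interior point of $\sigma$, the zero set of $\langle f,\nu\rangle$ is a regular curve, so it coincides with $\sigma$. The sinusoid $\langle f\circ\sigma_j,\nu\rangle$ has a zero in $[-\delta,\pi-\delta]$. Hence $\sigma_j$ meets $\sigma$ for large $j$, and $N(p_j)=N(p)$, a contradiction.

\emph{Rank zero.} Consider an open set on which $N$ equals a constant $n$, and let $u=\langle f,n\rangle$ on $\Sigma$. The function $u$ vanishes on every segment $\sigma$ starting in this set. Suppose that some derivative of $u$ of order $j\le k$ is not zero at a point of $\sigma$, with $j$ least. Then, in a chart of a fixed finite atlas, $\sigma$ contains an open arc of one of the $1$-manifolds $\{\partial^\alpha u=0,\ d\partial^\alpha u\ne0\}$, $|\alpha|=j-1$. Only countably many great circles contain the image of such an arc.

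Next, push the area of $\{N\ne\pm n\}$ forward to the equator $n^\perp$ by the map $[N-\langle N,n\rangle n]$. The resulting finite measure has countably many atoms, and its non-atomic part charges only countably many great circles. So the last condition in (P0) also holds when $f(p)$ avoids countably many great circles. Thus (P0) fails only on a meagre set.
\end{proof}

We fix such an $\ell$, and call the points of the finite set $P$ \emph{poles}. The \emph{star} of a pole $p$ is the compact set formed by $p$ and all segments of length at most $\pi$ that start at $p$ and have constant normal. It is disjoint from $Z$, and $\theta=\theta(p)$ on it.

Two poles are \emph{adjacent} if a semicircle with constant normal joins them. In that case both satisfy (P0). A \emph{cluster} is a connected component of the resulting graph, and its star is the union of the stars of its poles. Outside $P$, the segments of a star lie in regular level curves of $t$. So the stars of two distinct poles meet only if the poles are adjacent, and distinct clusters have disjoint stars.

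For a pole $p$, let $g=\tan(\theta-\theta(p))$. An \emph{$\ep$-arm} at $p$ is a piecewise $C^1$ simple arc starting at $p$, along which $|g|<\ep$ except at the final point, where $g=\pm\ep$. This is the \emph{sign} of the arm. An \emph{$\ep$-cross} consists of four $\ep$-arms that meet only at $p$, and whose signs alternate around $p$.

Finally, a set \emph{carries weight $m$} if it contains $m_1$ semicircles and $m_2$ hemispheres, pairwise disjoint and formed by $k$-flat points, with $m_1+2m_2\ge m$.

\begin{theorem}\label{th:cluster}
Assume that $\Sigma$ is not an equator. Let $K$ be the star of a cluster with $m$ poles, and let $U$ be a neighborhood of $K$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $K$ carries weight $m-1$, and $U$ contains an $\ep$-cross for all small $\ep$.
\item[(b)] $K$ carries weight $m$, and $U$ contains $\ep$-arms of both signs for all small $\ep$.
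\item[(c)] $m=1$ and $K$ carries weight $2$.
\end{enumerate}
The arms and crosses are based at a pole of the cluster.
\end{theorem}

\begin{proof}
Let $p$ be a pole of the cluster. Rotate the $(x_2,x_3)$-plane so that $f(p)=(0,0,-1,0)$. Then add to $x_3$ a linear function of $x_0,x_1$, so that the tangent equator at $p$ becomes $x_3=0$. These changes preserve $t$ and $g$. The segments starting at $p$ lie in $z=0$, have constant $t$, and start at $y=-\infty$.

If $p$ satisfies (P0), let $R(t)\in(-\infty,\infty]$ be the value of $y$ at the end of the longest segment of its star in the direction $t$. The function $R$ is upper semicontinuous. The segments lift the region $\{y\le R(t)\}$ of the tangent equator continuously to a set of $k$-flat points of $\Sigma$.

A \emph{box} at $p$ is a piece of $\Sigma$ that is the graph of a function $h$ over $B=J\times(-\infty,v_1]$ in a chart \eqref{chart}, with $J$ a compact interval, and that tends to $p$ as $v\to-\infty$. A neighborhood of any segment of the star is a graph over the tangent equator. So there are thin boxes around any such segment, and they can reach slightly past its end if it is shorter than $\pi$. In a box $g=h_v$. By Taylor's formula at $p$,
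\begin{equation}\label{asym}
h\to0,\qquad v^2g(x,v)\to Q(x)\qquad\text{uniformly as }v\to-\infty,
\end{equation}
where $Q(x)$ is, up to a fixed non-zero factor, the second fundamental form at $p$ evaluated on $(1,x)$.

We call a box \emph{two-signed} if, for all small $\ep$, there are $\ep$-arms of both signs that lie in its interior, apart from $p$. These two arms can be taken to meet only at $p$. Indeed, we may choose them polygonal, and replace the part of the second one up to its last intersection with the first by a parallel copy of the first.

\begin{assertion}\label{as:box}
A box is two-signed in each of the following cases.
\begin{enumerate}
\item $p$ satisfies {\rm (P1)}, $g$ has no zeros on the top side, and $Q$ has a zero in the interior of $J$.
\item $p$ satisfies {\rm (P0)}, and $h$ vanishes near the top side and on one vertical side, but not identically on the other.
\item $p$ satisfies {\rm (P0)}, $g$ has no zeros on the top side, and $R$ is not convex over the interior of $J$.
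\end{enumerate}
\end{assertion}

\begin{proof}
Suppose that the box is not two-signed. After changing the sign of $h$ if necessary, there is a sequence $\ep\downarrow0$ for which its interior contains no negative $\ep$-arm. Below, $\ep$ runs through this sequence.

Let $W_\ep$ be the component of $\{g<\ep\}$ in $B$ that contains the points with $v$ very negative. Then $g\ge-\ep$ on $W_\ep$. Otherwise a polygonal arc in $W_\ep\cap\operatorname{int}B$, stopped when $g=-\ep$, would be a negative arm. So the sets $W_\ep$ decrease to a set $W$ on which $g=0$. Define
\[
\Psi_\ep=\Phi(g/\ep)\text{ on }W_\ep,\qquad\Psi_\ep=0\text{ on }B\setminus W_\ep.
\]
These are $C^1$ functions with values in $[0,3]$, and they converge pointwise to the characteristic function of $W$.

If $g$ has no zeros on the top side, then $\Psi_\ep$ vanishes near it for small $\ep$. Apply Lemma \ref{lem:conv} with $\phi_0=-2/\ep$, $\phi_1=0$, and let $v_0\to-\infty$. By \eqref{asym}, in that case
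\begin{equation}\label{concave}
D_\ep(x)=\int_{-\infty}^{v_1}(1-\Psi_\ep)\,dv\quad\text{is concave on }J.
\end{equation}

\emph{Case (1).} At the zero of $Q$ we have $g=0$ for very negative $v$, so $D_\ep$ stays bounded there. At the ends of $J$ we have $Q\ne0$, and in fact $Q>0$, because $g\ge-\ep$ on $W_\ep$. So on a fixed half-line of each vertical side, $1-\Psi_\ep$ is non-negative and tends to $1$. By Fatou's lemma $D_\ep\to\infty$ at both ends of $J$. This contradicts \eqref{concave}.

For the other two cases, let $p$ satisfy (P0), and let $x_*$ be an end of $J$. We claim that
\begin{equation}\label{pocket}
(x_*,v_*)\in W,\quad h(x_*,v_*)=0\quad\Longrightarrow\quad h(x_*,v)=0\text{ for all }v\le v_*.
\end{equation}
Take $v_0<v_*$ such that $h=0$ for $v\le v_0$, and let $I=\{x_*\}\times[v_0,v_*]$. Given $\ep$, join the ends of $I$ by a simple arc $\gamma$ that lies in some $W_{\ep'}$ with $\ep'<\ep/4$, and lies in $\operatorname{int}B$ apart from its ends. Let $\Delta$ be the closed disk bounded by $\gamma\cup I$. Put $\Psi=\Psi_\ep-1+2g/\ep$ on $\Delta$, and $\Psi=0$ on $B\setminus\Delta$.

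The first expression vanishes near $\gamma$, so Lemma \ref{lem:conv} applies to $\Psi$, with $\phi_0=\phi_1=0$. The convex function $\int\Psi\,dv$ vanishes near the other end of $J$. Hence it is non-negative at $x_*$. Since $h=0$ at both ends of $I$, this says that $\int_I\Psi_\ep\,dv\ge|I|$. Letting $\ep\to0$, we see that almost all of $I$ lies in $W$. So $g=0$ on $I$, and \eqref{pocket} follows.

\emph{Case (2).} The set $W$ contains the first vertical side and the top side. By \eqref{pocket}, $h$ vanishes on the other vertical side, a contradiction.

\emph{Case (3).} Let $r(x)=R/\cos(t-t_0)$, so that $W\supset\{v\le r(x)\}$. At a point with $g=0$ and $h\ne0$, the tangent equator contains $f(p)$ and differs from the one at $p$. By (P0) and Fubini's theorem, for almost every $x$ such points form a null subset of the vertical line over $x$.

Take two such values $x'<x''$. The box over $[x',x'']$ is not two-signed either, and we apply the above to it. The concave function $D=\lim D_\ep$ measures the vertical sections of the complement of $W$. So $D\le v_1-r$, and by \eqref{pocket} equality holds at $x'$ and $x''$. Hence $r$ lies below its chord over $[x',x'']$. By upper semicontinuity, this extends to all $x'<x''$ in the interior of $J$. Thus $r$ is convex there, a contradiction.
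\end{proof}

We now go through the three types of poles.

\smallskip
\emph{Type (P2).} Here $m=1$. By \eqref{asym}, short arcs of level curves of $t$ in four suitable directions form an $\ep$-cross. So (a) holds.

\smallskip
\emph{Type (P1).} Again $m=1$, and $K$ consists of two opposite segments, both shorter than $\pi$. Say that $Q\ge0$. By \eqref{asym} there are short positive arms on both sides of $K$. To get (a), it suffices to find negative arms in a thin box around each of the two segments, which we place at $x=0$.

If $g(0,v)\ne0$ for values of $v$ just past the end of the segment and arbitrarily close to it, we use Assertion \ref{as:box}(1). Otherwise $h(0,v)$ vanishes slightly past the end. As the normal does not stay constant, $g_x=h_{xv}\ne0$ at some point there. We obtain a negative arm by following $x=0$ up to that point, and then moving horizontally.

\smallskip
\emph{Type (P0).} Let $\Theta$ be the closed set $\{R=\infty\}$. The directions in $\Theta$ lead to the poles adjacent to $p$, and the pole reached is a locally constant function on $\Theta$. If $\Theta$ were the whole circle, the tangent equator would lift to an open and closed subset of $\Sigma$. This is excluded. We define the \emph{breaks} of $p$ as follows.
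\begin{itemize}
\item Each $t_0\notin\Theta$ such that $R$ is convex on no neighborhood of $t_0$ is a break. By the definition of $R$, there are points with $g\ne0$ just past the end of the segment in this direction. So Assertion \ref{as:box}(3) gives arbitrarily thin two-signed boxes in $U$ around $t_0$.
\item If $\Theta\ne\emptyset$, each component of its complement gives two breaks, one at each end. The semicircle in the direction of such an end arrives at a pole of type (P0), near which $h=0$. So Assertion \ref{as:box}(2) gives arbitrarily thin two-signed boxes in $U$, with one side on this semicircle and their interior over the component.
\end{itemize}

Suppose first that some pole of the cluster has at least three breaks. We obtain three two-signed boxes with disjoint interiors. Two arms of opposite signs from one box, and a suitable arm from each of the others, form an $\ep$-cross.

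To find $m-1$ disjoint semicircles, take a rooted spanning tree of the cluster. Its edges are $k$-flat semicircles that meet only at poles, and $\Sigma$ is totally geodesic near each pole. Slide each edge along its own geodesic, away from the root, by a small distance that increases strictly with the depth of the edge. The resulting semicircles lie in $K$ and are pairwise disjoint. So (a) holds.

Suppose now that every pole has at most two breaks. If $m\ge2$, then for each pole $\Theta$ is non-empty and connected, and $R$ is convex on its complement. Each pole is then adjacent to just one other, so $m=2$. By \eqref{minor}, some sinusoid $\lambda$ satisfies $\lambda\le R$ on the whole circle. The region $\{y\le\lambda(t)\}$, together with $p$, gives a hemisphere in $K$. As $p$ has a break, (b) holds.

If $m=1$, then $\Theta=\emptyset$. With no breaks, $R$ is convex, and we get a hemisphere in the same way. This is (c). With one or two breaks, $R$ is convex on an open interval of length $\pi$. By \eqref{minor} and upper semicontinuity, there is a sinusoid $\lambda\le R$ on the closure of this interval. Its graph gives a semicircle in $K$, and (b) holds. This proves Theorem \ref{th:cluster}.
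\end{proof}

\section{The Euler characteristic count}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{th:main}]
We must show that $\Sigma$ carries weight $4$. The equator $z=0$ contains the four disjoint semicircles $y=\sin(t-j\pi/2)$, $|t-j\pi/2|\le\pi/2$. So we assume that $\Sigma$ is not an equator, and choose $\ell$ as in Lemma \ref{lem:generic}.

The form $dt$ has index $1$ at each pole. Its zeros are the points of $Z$. At such a point the Hessian of $t$ is a non-zero multiple of the second fundamental form, which is non-degenerate because $F$ is regular. By the saddle condition, the index there is $-1$. Hence $\#P-\#Z=2$.

Let $M=\{|F|\ge r\}$, with $r>0$ small. This is $\Sigma$ minus $\#Z$ small disks, and $\theta$ is a diffeomorphism on each boundary circle. We have
\begin{equation}\label{euler}
\chi(M)+\#P=4.
\end{equation}

\emph{Step 1: cutting $M$ into pieces.} Take pairwise disjoint neighborhoods in $\operatorname{int}M$ of the stars of the clusters. For one small $\ep$, fix in them the crosses and arms given by Theorem \ref{th:cluster}. Let $\ep'$ be slightly smaller than $\arctan\ep$. On a positive arm at $p$, the difference $\theta-\theta(p)$ then stays above $-\ep'$ and ends above $\ep'$. The symmetric statement holds for negative arms.

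Choose a finite set $\Lambda\subset\R/2\pi\mathbb Z$, with gaps shorter than $1$, in which $\theta(p)\pm\ep'$ are consecutive points for every pole $p$. Let $\eta>0$ be less than a quarter of every gap, and less than the margins in the above inequalities for the arms.

Consider the smooth maps $\tilde\theta:M\to\R/2\pi\mathbb Z$ that satisfy $|\tilde\theta-\theta|<\eta$, are diffeomorphisms on the boundary circles, and have the points of $\Lambda$ as regular values. They exist by $C^1$ approximation and Sard's theorem. Choose one for which $\Gamma=\tilde\theta^{-1}(\Lambda)$ has the least number of components.

A \emph{piece} is the closure $S$ of a component of $M\setminus\Gamma$. It is mapped by $\tilde\theta$ into an interval $[a,b]$ between consecutive points of $\Lambda$. Let $\partial_-S$ and $\partial_+S$ be the parts of $S$ where $\tilde\theta=a$ and $\tilde\theta=b$. Each component of $\Gamma$ lies in $\partial_-S$ for exactly one piece, so $\chi(M)=\sum_S\chi(S,\partial_-S)$. The star of each cluster lies in the interior of a piece. Let $m_S$ be the number of poles in $S$. By \eqref{euler}, it suffices to prove that
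\begin{equation}\label{goal}
\text{the interior of each piece $S$ carries weight }\ \chi(S,\partial_-S)+m_S.
\end{equation}
We stop each arm at its first point on $\Gamma$. Then the positive arms in $S$ end on $\partial_+S$, and the negative ones end on $\partial_-S$.

\smallskip
\emph{Step 2: pieces with $\partial_-S$ and $\partial_+S$ both non-empty.} With $\mathbb Z_2$ coefficients, $H_0(S,\partial_-S)$ and $H_2(S,\partial_-S)$ vanish. Suppose that $S$ contains $n$ of our crosses. In each of them the negative arms give a class in $H_1(S,\partial_-S)$, and the positive arms give a class in $H_1(S,\partial_+S)$. The crosses are disjoint, so the intersection matrix of these classes is the identity. Hence $\chi(S,\partial_-S)\le-n$. By Theorem \ref{th:cluster}, the stars in $S$ together carry weight $m_S-n$. This gives \eqref{goal}.

\smallskip
\emph{Step 3: the remaining pieces.} Say that $\partial_+S=\emptyset$; the other case is symmetric. Then $S$ does not meet $\partial M$, and $\chi(S,\partial_-S)=\chi(S)$. Since $S$ contains none of our positive arms, all its clusters are of type (c). So its interior carries weight $2m_S$. If $m_S\ge1$, this gives \eqref{goal}. Indeed, $\chi(S)\le1$ unless $S=\Sigma$, and in that case $Z=\emptyset$ and $m_S=2$.

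If $m_S=0$, there is nothing to prove unless $S$ is a disk. In that case $\tilde\theta=a$ on $\partial S$, and $\tilde\theta>a$ inside. We claim that $\theta\ge a+\eta$ somewhere on $S$.

Otherwise $|\theta-a|<\eta$ on $S$. Then $|\theta-a'|<\eta$ on a slightly larger disk $S'$ for some $a'$ slightly less than $a$, and $\tilde\theta<a$ on $S'\setminus S$. Replace $\tilde\theta$ by $(1-\zeta)\tilde\theta+\zeta a'$, where $\zeta$ is a cutoff function supported in $S'$ and equal to $1$ on $S$. This removes $\partial S$ from $\Gamma$ and changes no other component, against our choice of $\tilde\theta$.

Since $\theta<a+\eta$ on $\partial S$, the maximum of $\theta$ on $S$ is not attained on $\partial S$. By Theorem \ref{th:disk}, the interior of $S$ contains a $k$-flat semicircle. This proves \eqref{goal}, and with it Theorem \ref{th:main}.
\end{proof}

\end{document}
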